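# Converse Lyapunov theorems for noise-to-state stability of stochastic differential equations with persistent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse Lyapunov theorem for noise-to-state stability (NSS). If a stochastic differential equation is NSS in probability for nonanticipating noise intensities, and the noise can steer the state, then it has a single $C^\infty$ NSS-Lyapunov function valid for all intensities. The steering condition holds whenever the diffusion matrix has full row rank, and also for a class of hypoelliptic systems that includes underdamped Langevin dynamics. Under this condition, an NSS-Lyapunov function exists if and only if the noise-free system is globally asymptotically stable and the state is bounded in probability on average at each noise level. For arbitrary degenerate systems, we characterize existence by an integral estimate and by a condition on excursions. The results have weighted versions that cover $p$th moments. Examples show that neither the steering condition nor the nonanticipating intensities can be dropped, and that convex dissipation gains cannot be achieved in general.

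## 1. Introduction

Noise-to-state stability (NSS) bounds the state of a stochastic differential equation (SDE) by a decaying function of the initial condition plus a function of the noise intensity. It is the counterpart, for white noise, of input-to-state stability (ISS), and it is almost always verified with a Lyapunov function. For ISS nothing is lost by this method, because every ISS system has a smooth ISS-Lyapunov function. This paper asks whether the same is true for NSS. The answer is negative in general, and positive when the noise can steer the state.

*Literature review:* NSS was introduced by Krstić and Deng [11]; see also [8]. Mateos-Núñez and Cortés [16], whose work is our starting point, derived NSS in probability and in $p$th moment from dissipation inequalities with convex gains. Related notions are stochastic ISS [15] and small-covariance NSS [7]. The Lyapunov conditions in these works are sufficient conditions. For deterministic systems, ISS is equivalent to the existence of a smooth Lyapunov function [23], of an exponentially dissipative one [20], and to an integral estimate [22]. Converse theorems are also available for stochastic systems in discrete time [24]. Their scarcity for SDEs is discussed in [18]. Classical smooth converse theorems for SDEs rely on nondegeneracy or exponential stability [9], and the recent certificates for almost sure reachability in [10] use an extended generator. On a compact state space the deterministic converse theorem suffices [19].

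The closest result we know comes from ergodic control. For nondegenerate diffusions whose drift depends on a control in a compact set, uniform stability is equivalent to a Foster–Lyapunov inequality [1, 2]. The proof uses Harnack's inequality and elliptic regularity. These tools are unavailable for NSS, where the unknown input multiplies the noise and may vanish or drop rank. Moreover, one function must serve for all noise levels, with a gain that vanishes at zero.

*Statement of contributions:* Our main result is that a noise-controllable system that is NSS in probability has a $C^\infty$ NSS-Lyapunov function (Corollary 3.5). To our knowledge, this is the first converse theorem for NSS of nonlinear SDEs on $\mathbb R^n$. It follows from an exact characterization of the systems that admit such a function (Theorem 3.4), most of which needs no controllability. The coefficients need only be locally Lipschitz. Our second contribution is to show that varying only the noise intensity can bring the state arbitrarily close to a target, with a probability that does not depend on the precision. This replaces Harnack's inequality, also for hypoelliptic systems. Finally, we show by examples that the hypotheses are needed.

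Several ingredients are borrowed. We use vanishing discounts and near-monotone costs [2], the idea of exploiting controllability in degenerate ergodic control [3], and Krylov's shaking of coefficients [12, 4]. We also use regularized minima [21] and the summation of bounded certificates [17, 10].

*Organization:* Section 2 fixes the setting. Section 3 states and proves the converse theorems, and Section 4 verifies noise controllability. Section 5 contains the examples and Section 6 our conclusions. The Appendix constructs smooth supersolutions.

## 2. Preliminary notions

### 2.1. Notational conventions

We write $|\cdot|$ for the Euclidean and Frobenius norms, $D_R$ for the closed ball of radius $R$ about the origin, and $e_1$ for the first unit vector of $\mathbb R^m$. The classes $\mathcal K$, $\mathcal K_\infty$, $\mathcal{KL}$ are the usual ones. Smooth means $C^\infty$. For $A\ge0$, we fix a smooth, concave, nondecreasing function $\psi_A$ that is the identity on $(-\infty,A]$ and is constant on $[A+1,\infty)$.

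Throughout, $\mathcal U\subset\mathbb R^n$ is nonempty and compact, and $|x|_{\mathcal U}$ is the distance from $x$ to $\mathcal U$. A *size function* is a continuous nonnegative function that vanishes exactly on $\mathcal U$ and tends to infinity with $|x|$. It lies between two $\mathcal K_\infty$ functions of $|x|_{\mathcal U}$. A *weight* is a continuous function $\varphi:\mathbb R^n\to[1,\infty)$. A function $W$ *dominates* $\varphi$ if $W(x)/\varphi(x)\to\infty$ as $|x|\to\infty$. Every size function dominates $\varphi\equiv1$.

### 2.2. Stochastic differential equations

Let $B$ be an $m$-dimensional Brownian motion with its augmented filtration $\{\mathcal F_t\}$. We consider
$$
dx=f(x)\,dt+G(x)\Sigma(t)\,dB,\qquad x(0)=x_0,\tag{2.1}
$$
where $f:\mathbb R^n\to\mathbb R^n$ and $G:\mathbb R^n\to\mathbb R^{n\times q}$ are locally Lipschitz.

Fix $\bar r\in(0,\infty]$. For a *level* $r\in[0,\bar r)$, let $\mathcal A_r$ be the set of progressively measurable $\mathbb R^{q\times m}$-valued processes with $|\Sigma(t)|\le r$. These are the *admissible inputs*, and $\|\Sigma\|$ denotes the essential supremum of $|\Sigma|$. The usual setting is $\bar r=\infty$, and finite $\bar r$ corresponds to the small-covariance setting of [7]. Noise gains are class $\mathcal K$ functions on $[0,\bar r)$.

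For a constant matrix $S$, set
$$
\mathcal L^SV=\nabla V^{T}f+\tfrac12\operatorname{trace}\big(S^TG^T\,\nabla^2V\,GS\big).
$$
Let $\zeta_\rho$ be the first time that $|x(t)|\ge\rho$, and $\tau_K$ the first time that $x(t)\in K$. The following is a standing assumption.

**Assumption 2.1** (No explosion). For every level $r$ and all $R,T>0$, we have $\mathbb P\{\zeta_\rho\le T\}\to0$ as $\rho\to\infty$, uniformly over $x_0\in D_R$ and $\Sigma\in\mathcal A_r$.

By Itô's formula, this holds if for each $r$ some nonnegative, radially unbounded $C^2$ function satisfies $\mathcal L^SV\le C_r(1+V)$ for $|S|\le r$. The choice $V=|x|^2$ gives a growth condition of the type used in [16]. Any NSS-Lyapunov function also qualifies, so the assumption is necessary for our conclusions.

We call (2.1) *0-GAS* if $\mathcal U$ is globally asymptotically stable for $\dot x=f(x)$. We use three standard facts.

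- **(F1)** If (2.1) is 0-GAS, there is a smooth size function $Y$ with $\nabla Y^Tf\le-Y$ [25]; see also [13].
- **(F2)** Let $\Sigma\in\mathcal A_r$ and let $\theta$ be a stopping time. On $\{\theta<\infty\}$, conditionally on $\mathcal F_\theta$, the process $x(\theta+\cdot)$ has the law of a solution starting at $x(\theta)$ with an input in $\mathcal A_r$ [6].
- **(F3)** If $\Psi$ is smooth and concave, the chain rule gives $\mathcal L^S\Psi(V_1,\dots,V_j)\le\sum_i\partial_i\Psi\,\mathcal L^SV_i$.

## 3. Necessity of NSS-Lyapunov functions

### 3.1. Definitions and main results

**Definition 3.1** (Noise-to-state stability). The system (2.1) is *NSS in probability* if for each $\epsilon>0$ there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that
$$
\mathbb P\big\{|x(t)|_{\mathcal U}>\beta(|x_0|_{\mathcal U},t)+\gamma(\|\Sigma\|)\big\}\le\epsilon\tag{3.1}
$$
for all $x_0$, all $t\ge0$ and all admissible $\Sigma$. It is *$p$th moment NSS* if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that $\mathbb E|x(t)|_{\mathcal U}^p\le\beta(|x_0|_{\mathcal U},t)+\gamma(\|\Sigma\|)$ for the same range of $x_0,t,\Sigma$.

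In [16] the input $\Sigma$ is deterministic. A Lyapunov inequality, being pointwise, applies equally to nonanticipating inputs. Example 5.2 shows that a converse theorem must allow them.

**Definition 3.2** (NSS-Lyapunov function). A $C^2$ size function $V$ is an *NSS-Lyapunov function* if there are a size function $W$, called the *rate*, and $\sigma\in\mathcal K$ such that
$$
\mathcal L^SV(x)\le-W(x)+\sigma(|S|)\qquad\text{for all }x\in\mathbb R^n,\ |S|<\bar r.\tag{3.2}
$$

Equivalently, (3.2) holds with $W=\alpha(V)$ for some $\alpha\in\mathcal K_\infty$. In [16], $V$ is called *strong* if $\alpha$ can be taken convex.

**Definition 3.3** (Noise controllability). The system (2.1) is *noise controllable* if there is a level $r_0>0$ with the following property. For every $R>0$ there are $T,c>0$ and $R'>R$ such that, for all $x_0,y\in D_R$ and $\delta>0$, some $\Sigma\in\mathcal A_{r_0}$ achieves
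$$
\mathbb P\big\{|x(t)-y|\le\delta\ \text{ for some }t\le\min(T,\zeta_{R'})\big\}\ge c .
$$

The essential point is that $T,c,R'$ do not depend on $\delta$. Section 4 proves this property when $G$ has full row rank, and for a class of degenerate systems.

**Theorem 3.4** (Characterization of the existence of NSS-Lyapunov functions). *For any weight $\varphi$, the following are equivalent.*

*(i) There is a smooth NSS-Lyapunov function whose rate dominates $\varphi$.*

*(ii) There is a $C^2$ NSS-Lyapunov function whose rate dominates $\varphi$.*

*(iii) There are a size function $W$ dominating $\varphi$, $\kappa\in\mathcal K_\infty$ and $\sigma\in\mathcal K$ such that, for all $x_0$, $t$ and admissible $\Sigma$,*
$$
\mathbb E\int_0^tW(x(s))\,ds\le\kappa(|x_0|_{\mathcal U})+\mathbb E\int_0^t\sigma(|\Sigma(s)|)\,ds.
$$

*(iv) The system is 0-GAS, and for each level $r$ there is a closed ball $K$ such that, for every $R$, the quantity*
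$$
J(R,\rho)=\sup_{x_0\in D_R,\ \Sigma\in\mathcal A_r}\mathbb E\int_0^{\tau_K}\varphi(x(s))\mathbf 1_{\{|x(s)|\ge\rho\}}\,ds
$$
*is finite for $\rho=0$ and tends to $0$ as $\rho\to\infty$.*

*These conditions imply the following one, for every $x_0$.*

*(v) The system is 0-GAS and, for each level $r$, the quantity*
$$
\mu(\rho)=\limsup_{t\to\infty}\ \sup_{\Sigma\in\mathcal A_r}\frac1t\,\mathbb E\int_0^t\varphi(x(s))\mathbf 1_{\{|x(s)|\ge\rho\}}\,ds
$$
*tends to $0$ as $\rho\to\infty$.*

*If the system is noise controllable, then (v) for a single $x_0$ implies (i)–(iv).*

For $\varphi\equiv1$, the condition on $\mu$ is boundedness in probability on average [17], uniformly over inputs of level $r$.

**Corollary 3.5** (Converse Lyapunov theorem for NSS). *Let (2.1) be noise controllable.*

*(a) If it is NSS in probability, then it has a smooth NSS-Lyapunov function.*

*(b) If it is $p$th moment NSS, then for every weight with $\varphi(x)=o(|x|^p)$ as $|x|\to\infty$, it has a smooth NSS-Lyapunov function whose rate dominates $\varphi$.*

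*Proof.* In both cases, taking $\Sigma=0$ shows that the system is 0-GAS. In case (a), the laws of $x(t)$, for fixed $x_0$, $t\ge0$ and $\Sigma\in\mathcal A_r$, form a tight family. This gives (v) with $\varphi\equiv1$. In case (b), $\mathbb E|x(t)|^p$ is bounded over the same family, so $\mu(\rho)\le C\sup_{|x|\ge\rho}\varphi(x)/|x|^p\to0$. Now apply Theorem 3.4. ∎

**Remark 3.6** (Scope). The property equivalent to (3.2) is the time-averaged condition (v). We neither use nor claim that (3.2) with an arbitrary rate yields the fixed-time bound (3.1). That implication is proved in [16] for strong functions. We also take $\mathcal U$ compact and $f,G$ autonomous, which [16] does not require.

### 3.2. Bounded certificates

We build the Lyapunov function from bounded pieces. Each piece handles one noise level and dissipates on one annulus.

**Definition 3.7** (Bounded certificates). The system has *bounded certificates at level $r$* if for every $s>0$ there is $C\ge1$ with the following property. For every $N\ge1$ there is $R_N$ such that, for every $R>R_N$, some smooth $V\ge0$ satisfies:

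(a) $V\le C$ on $D_s$;

(b) outside a compact set, $V$ equals a constant that is at least $N$;

(c) $\mathcal L^SV\le C-N\varphi\,\mathbf 1_{\{R_N\le|x|\le R\}}$ on $\mathbb R^n$, for all $|S|\le r$.

The constant $C$ must not depend on $N$ or $R$. When verifying the definition we may enlarge $s$, and when using it we may enlarge $R_N$.

Certificates will come from the discounted value function
$$
v(x_0)=\sup_{\Sigma\in\mathcal A_r}\mathbb E\int_0^\infty e^{-\lambda t}\big(\ell(x(t))-k|\Sigma(t)|^2\big)\,dt,\tag{3.3}
$$
where $\lambda>0$, $k\ge0$, and $\ell\ge0$ is bounded and continuous. Given $\tilde R,M>0$, Lemma A.1 provides a smooth $w\ge0$ such that
$$
\begin{aligned}
&w\le v+1\ \text{ on }D_{\tilde R},\qquad w\ge M\ \text{ outside a compact set},\\
&\mathcal L^Sw\le\lambda w-\ell+k|S|^2\ \text{ on }D_{\tilde R}\cup\{w<M\},\ \text{ for }|S|\le r.
\end{aligned}\tag{3.4}
$$
We will also use the identity, valid for bounded measurable $g$,
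$$
\int_0^\infty e^{-\lambda t}g(t)\,dt=\int_0^\infty\lambda e^{-\lambda t}\int_0^tg(u)\,du\,dt.\tag{3.5}
$$

**Lemma 3.8** (Truncation). *Let $w$ satisfy (3.4). Suppose that $0\le h\le\inf w$, that $w-h\le A$ on $D_R$, that $\lambda(A+1)\le1$, and that $M\ge h+A+2$. Then $V=\psi_A(w-h)$ satisfies $0\le V\le w-h$ and equals a constant at least $A$ outside a compact set. Moreover,*
$$
\mathcal L^SV\le1+\lambda h+kr^2-\ell\,\mathbf 1_{D_R}\qquad\text{for }|S|\le r.
$$

*Proof.* The factor $\psi_A'(w-h)$ lies in $[0,1]$ and equals $1$ on $D_R$. Where it is nonzero we have $w<h+A+1<M$, so $\mathcal L^Sw\le\lambda h+1+kr^2-\ell$. Apply (F3). The other claims are immediate. ∎

**Lemma 3.9** (Certificates from excursions). *Condition (iv) implies that there are bounded certificates at every level.*

*Proof.* Fix $r$, and take $K$ from (iv) and $Y$ from (F1). Choose $a$ with $K\subset\{Y\le a\}$ and set $K'=\{Y\le a+1\}$. Since $K'$ is compact and $\nabla Y^Tf\le0$, there is $k$ with $\mathcal L^SY\le k|S|^2$ on $K'$ for all $S$. Enlarge $s$ so that $K'\subset D_s$.

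Given $N$, choose $R_N>s+1$ with $NJ(s,R_N-1)\le1$. Given $R>R_N$, choose a bounded continuous $\ell$ with
$$
N\varphi\,\mathbf 1_{\{R_N\le|x|\le R\}}\le\ell\le N\varphi\,\mathbf 1_{\{|x|\ge R_N-1\}} .
$$

Fix any initial point and $\Sigma\in\mathcal A_r$. Let $\tau_0=\tau_K$. For $i\ge1$, let $\theta_i$ be the first time after $\tau_{i-1}$ that $Y=a+1$, and let $\tau_i$ be the first time after $\theta_i$ that $x\in K$. Let $\nu(t)$ be the number of $i\ge 1$ with $\theta_i\le t$.

On each interval $[\tau_{i-1},\theta_i]$ the state is in $K'$. The increments of $Y$ over these intervals, intersected with $[0,t]$, add up to at least $\nu(t)-a$. Indeed, each completed interval contributes at least $1$, and the one possibly incomplete interval contributes at least $-a$. Itô's formula therefore gives
$$
\mathbb E\,\nu(t)\le a+k\,\mathbb E\int_0^t|\Sigma|^2\,du .
$$
The function $\ell$ vanishes on $K'$. Also $x(\theta_i)\in D_s$, so (F2) gives $\mathbb E[\int_{\theta_i}^{\tau_i}\ell\,du\mid\mathcal F_{\theta_i}]\le1$ on $\{\theta_i<\infty\}$. Hence, for every $t$,
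$$
\mathbb E\int_0^t\big(\ell-k|\Sigma|^2\big)\,du\le a+\mathbb E\int_0^{\tau_K}\ell\,du .
$$
By (3.5), for every $\lambda>0$ we get $v\le a+1$ on $D_s$ and $v\le a+NJ(R,0)$ on $D_R$.

Apply (3.4) and Lemma 3.8 with
$$
\tilde R=R,\quad h=0,\quad A=N+a+1+NJ(R,0),\quad\lambda=1/(A+1),\quad M=A+2 .
$$
The result is a certificate with $C=a+2+kr^2$. ∎

The next lemma turns long-time averages from one initial point into bounds that hold on every ball, uniformly in the discount.

**Lemma 3.10** (Certificates from time averages). *If the system is noise controllable and (v) holds for some $x_0$, then there are bounded certificates at every level.*

*Proof.* It suffices to treat levels $r\ge r_0$. Choose $\rho_0$ with $\mu(\rho_0)\le1/4$, and enlarge $s$ so that $s\ge\max(\rho_0+1,|x_0|)$. Given $N$, choose $R_N>s$ with $N\mu(R_N-1)\le1/4$. Given $R>R_N$, choose a bounded continuous $\ell$ with
$$
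\mathbf 1_{\{|x|\ge\rho_0+1\}}+N\varphi\,\mathbf 1_{\{R_N\le|x|\le R\}}\le\ell\le\varphi\,\mathbf 1_{\{|x|\ge\rho_0\}}+N\varphi\,\mathbf 1_{\{|x|\ge R_N-1\}} .
$$
Take $k=0$ in (3.3). By (3.5), $\limsup_{\lambda\to0}\lambda v(x_0)\le1/2$.

For $\rho\in\{s,R\}$, let $T_\rho,c_\rho,\rho'$ be the constants of Definition 3.3 for the ball $D_\rho$, and put $\kappa_\rho=e^{T_\rho}/c_\rho$. Let $A=N+\kappa_R$. Choose $\lambda\le1/(A+1)$ with $\lambda(v(x_0)+1)<1$. Let $w$ satisfy (3.4) with $\tilde R=\max(s',R')$ and $M=1/\lambda+A+2$.

We first locate the minimum of $w$. Since $w(x_0)<1/\lambda<M$, the function $w$ attains its global minimum $h<1/\lambda$ at some point $x_*$. There $\nabla w=0$, so (3.4) with $S=0$ gives $\ell(x_*)\le\lambda h<1$. Thus $x_*\in D_s$.

Now let $y\in D_\rho$ and $\delta>0$, and use the input of Definition 3.3 that steers from $x_*$ towards $y$. Let $\theta$ be the minimum of $T_\rho$, $\zeta_{\rho'}$ and the first time that $|x(t)-y|\le\delta$. By (3.4), the process $e^{-\lambda t}w(x(t))$ stopped at $\theta$ is a bounded supermartingale. Since $w\ge h$ everywhere,
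$$
h\ge e^{-\lambda T_\rho}\,\mathbb E\,w(x(\theta))\ge e^{-\lambda T_\rho}\Big(h+c_\rho\min_{|z-y|\le\delta}\big(w(z)-h\big)\Big).
$$
Let $\delta\to0$. Using $\lambda\le1$ and $\lambda h<1$, we obtain
$$
w(y)-h\le\frac{(e^{\lambda T_\rho}-1)h}{c_\rho}\le\frac{\lambda h\,(e^{T_\rho}-1)}{c_\rho}\le\kappa_\rho\qquad\text{for }y\in D_\rho .
$$
The bound for $\rho=R$ allows us to apply Lemma 3.8. The bound for $\rho=s$ shows that the result is a certificate with $C=2+\kappa_s$. ∎

### 3.3. One function for all noise levels

**Lemma 3.11** (Assembling certificates). *If the system is 0-GAS and has bounded certificates at every level, then (i) holds.*

*Proof. Step 1: certificates can be made to vanish on $D_s$.* Take certificates $V$ for the radius $s+1$, with constant $C$ and with $R_N>s+1$. Fix a smooth $b\ge0$ with $b=0$ on $D_s$ and $b=C+2$ for $|x|\ge s+\frac12$. Choose $C'\ge C$ with $\mathcal L^Sb\le C'$ for $|S|\le r$. This constant does not depend on $N$ or $R$.

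Let $\psi$ be smooth, concave and nondecreasing, with $\psi(u)=u$ for $u\le-1$ and $\psi(u)=0$ for $u\ge1$. Define
$$
\hat V=b+\psi(V+1-b)\ \text{ on }D_{s+1},\qquad\hat V=V+1\ \text{ elsewhere}.
$$
The two formulas agree for $s+\frac12\le|x|\le s+1$, so $\hat V$ is smooth. The map $(u,b)\mapsto b+\psi(u-b)$ is concave, and its partial derivatives are nonnegative with sum $1$. Consequently $\hat V\ge0$, $\hat V=0$ on $D_s$, and by (F3), $\mathcal L^S\hat V\le C'$ on $D_{s+1}$. So $\hat V$ is a certificate with constant $C'$.

*Step 2: summation.* Choose positive levels $r_j\uparrow\bar r$ and radii $s_j=s_0+j$, $j\ge1$, where $\mathcal U\subset D_{s_0}$. Let $C_j$ be the constant from Step 1 for $(r_j,s_j)$, and let $N_j=j2^jC_j$. Enlarge the corresponding radii $R_{N_j}$ to a strictly increasing sequence $R_j>s_j$.

Take the $j$th certificate with $R=R_{j+1}$ and divide it by $2^jC_j$. This gives a smooth $V_j\ge0$ that vanishes on $D_{s_j}$, equals a constant at least $j$ outside a compact set, and satisfies
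$$
\mathcal L^SV_j\le2^{-j}-j\varphi\,\mathbf 1_{\{R_j\le|x|\le R_{j+1}\}}\qquad\text{for }|S|\le r_j .
$$
The sum $V_*=\sum_jV_j$ is locally finite, hence smooth. It vanishes on $D_{s_1}$ and is radially unbounded.

Choose a continuous, nondecreasing, unbounded $g$ with $g=0$ on $[0,R_1]$ and $g\le j$ on $[R_j,R_{j+1}]$. Set $W_*(x)=g(|x|)\varphi(x)$. For each $i$ there is a constant $E_i$ such that
$$
\mathcal L^SV_*+W_*\le E_i\quad\text{on }\mathbb R^n,\ \text{ for }|S|\le r_i.\tag{3.6}
$$
Indeed, the terms with $j\ge i$ obey the inequality above. The finitely many terms with $j<i$ have compactly supported derivatives, and their annuli are compact.

*Step 3: the gain vanishes at zero.* Take $Y$ from (F1) and set $W=\frac12W_*+\min(Y,1)$. This is a size function dominating $\varphi$. Choose $\hat R$ with $W_*\ge2(E_1+1)$ outside $D_{\hat R}$, and let $A=\max_{D_{\hat R}}Y$. For $k\ge1$, define the smooth size function
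$$
V=V_*+k\,\psi_A(Y).
$$
Outside $D_{\hat R}$ we have $\mathcal L^0V+W\le E_1-\frac12W_*+1\le0$. On $D_{\hat R}$,
$$
\mathcal L^0V+W\le\big(\mathcal L^0V_*+\tfrac12W_*\big)-(k-1)Y .
$$
The bracket vanishes in a neighborhood of $\mathcal U$, so we can fix $k$ such that $\mathcal L^0V+W\le0$ everywhere.

The function $\psi_A(Y)$ is constant outside a compact set. Hence (3.6) gives constants $E_i'$ with $\mathcal L^SV+W\le E_i'-\frac12W_*$ for $|S|\le r_i$. Therefore
$$
\sigma_0(r)=\sup\big\{(\mathcal L^SV+W)^+(x):x\in\mathbb R^n,\ |S|\le r\big\}
$$
is finite and nondecreasing on $[0,\bar r)$. For $r\le r_1$, only a fixed compact set contributes to this supremum, and there $\mathcal L^SV-\mathcal L^0V\le C|S|^2$. Thus $\sigma_0(r)\le Cr^2$ for $r\le r_1$. It follows that $\sigma_0\le\sigma$ for some $\sigma\in\mathcal K$, which is (3.2). ∎

*Proof of Theorem 3.4.* Clearly (i) implies (ii). Itô's formula up to $t\wedge\zeta_\rho$, followed by monotone convergence, shows that (ii) implies (iii).

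Assume (iii). For $\Sigma=0$ we get $\int_0^\infty W(x(s))\,ds\le\kappa(|x_0|_{\mathcal U})$. On each shell $\{\delta/2\le|x|_{\mathcal U}\le\delta\}$, the speed is bounded and $W$ is bounded away from zero. A crossing of the shell therefore adds a fixed positive amount to the integral, which is impossible for $x_0$ close to $\mathcal U$. This proves stability. Finiteness of the integral gives $\liminf_{t\to\infty}|x(t)|_{\mathcal U}=0$, so the system is 0-GAS. Condition (v) now follows, for every $x_0$, from $\mu(\rho)\le\sigma(r)\sup_{|x|\ge\rho}\varphi/W$.

To obtain (iv), choose a ball $K$ outside which $W\ge\max(2\sigma(r),\varphi)$. Applying (iii) to the input $\Sigma\mathbf 1_{[0,\tau_K)}$ gives
$$
\mathbb E\int_0^{t\wedge\tau_K}W\,ds\le\kappa(|x_0|_{\mathcal U})+\sigma(r)\,\mathbb E[t\wedge\tau_K]\le\kappa(|x_0|_{\mathcal U})+\tfrac12\,\mathbb E\int_0^{t\wedge\tau_K}W\,ds .
$$
The middle expression is finite, so $\mathbb E\int_0^{\tau_K}W\,ds\le2\kappa(|x_0|_{\mathcal U})$. Since $W$ dominates $\varphi$, (iv) follows.

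Finally, (iv) implies (i) by Lemmas 3.9 and 3.11. Under noise controllability, (v) implies (i) by Lemmas 3.10 and 3.11. ∎

## 4. Sufficient conditions for noise controllability

In this section $r_0$ is an arbitrary positive level. The constructions are in the spirit of couplings by reflection [14] and of multiscale couplings of Kolmogorov diffusions [5]. Here there is only one process, and the input is its volatility.

### 4.1. Noise of full rank

**Proposition 4.1** (Full rank implies noise controllability). *If $G(x)$ has rank $n$ for every $x$, then (2.1) is noise controllable.*

*Proof.* Let $R'=3R+1$ and $G^+=G^T(GG^T)^{-1}$. Choose $\eta,F>0$ with $\eta|G^+|\le r_0$ and $|f|\le F$ on $D_{R'}$. Put $u(x)=(x-y)/|x-y|$. Use the input $\Sigma=\eta\,G^+(x)u(x)e_1^T$ until $|x-y|\le\delta$ or $|x|=R'$, and $\Sigma=0$ afterwards.

Until that time $dx=f\,dt+\eta\,u(x)\,dB_1$, whose coefficients are locally Lipschitz away from $y$. The Hessian of $|x-y|$ annihilates $u(x)$, so Itô's formula gives
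$$
|x(t)-y|\le2R+Ft+\eta B_1(t).
$$
With a probability $c>0$ independent of $x_0,y,\delta$, the right-hand side stays below $2R+1$ on $[0,1]$ and is negative at $t=1$. On this event, the state comes within $\delta$ of $y$ before $\min(1,\zeta_{R'})$. ∎

### 4.2. Degenerate noise

Let $f$ and $G$ be smooth, and let $g_1,\dots,g_q$ be the columns of $G$. Consider the following conditions.

- **(H1)** For all $x_0,y$ and $\delta>0$, some bounded measurable control steers $\dot x=f(x)+G(x)u$ from $x_0$ to within $\delta$ of $y$ in finite time.
- **(H2)** At every point, the Lie brackets $\operatorname{ad}_f^lg_i$, with $l\ge0$ and $1\le i\le q$, span $\mathbb R^n$.

**Theorem 4.2** (Noise controllability of hypoelliptic systems). *Under (H1) and (H2), the system (2.1) is noise controllable.*

Both conditions hold for linear systems satisfying Kalman's rank condition. They also hold for every smooth chain
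$$
dx_1=x_2\,dt,\quad\dots,\quad dx_{j-1}=x_j\,dt,\quad dx_j=F(x)\,dt+G_j(x)\Sigma\,dB
$$
with $G_j$ of full row rank. Such a chain is feedback equivalent to a chain of integrators, and its brackets are block triangular. The case $j=2$ includes underdamped Langevin dynamics.

The main step is local. Let $\Phi$ denote the flow of $f$.

**Lemma 4.3** (Local steering with arbitrary precision). *Assume (H2) and let $R>0$. There are $T,\varepsilon>0$ with the following property. If $y\in D_R$, $|x_0-\Phi_{-T}(y)|\le\varepsilon$ and $\delta>0$, then some $\Sigma\in\mathcal A_{r_0}$ keeps the state in $D_{R+1}$ on $[0,T]$ and achieves $\mathbb P\{|x(T)-y|\le\delta\}\ge1/2$.*

*Proof.* Below, constants $C$ depend only on $f,G,R,r_0$. Consider the miss that would result from switching off the noise at time $t$, namely $z(t)=\Phi_{T-t}(x(t))-y$. We take $T$ small and keep $|z|$ small, so that the state stays in $D_{R+1}$. By Itô's formula,
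$$
dz=H(T-t,y+z)\,\Sigma\,dB+b\,dt,\qquad|b|\le C|\Sigma|^2,\tag{4.1}
$$
where $H(s,p)=D\Phi_s(\Phi_{-s}p)\,G(\Phi_{-s}p)$. In particular, $z$ is constant while $\Sigma=0$.

*Step 1: impulses that cancel a miss.* The columns of $H_l=\partial_s^lH(0,y)/l!$ are $(-1)^l\operatorname{ad}_f^lg_i(y)/l!$. By (H2) and compactness, there is $k$ such that, for $y\in D_R$, any vector $\xi$ can be written as $\sum_{l\le k}H_lb_l$, with $b_l$ linear in $\xi$ and $|b_l|\le C|\xi|$.

For small $\theta>0$, set $s_i=\theta\,(2-i/(k+1))$ for $0\le i\le k$. The Vandermonde system $\sum_is_i^la_i=b_l$, $0\le l\le k$, has a solution with $|a_i|\le C\theta^{-k}|\xi|$. Taylor's formula gives $\sum_iH(s_i,y)a_i=(I+O(\theta))\xi$. Inverting this linear map, we obtain for all $\theta\le T/2$ and all $z$ vectors $a_i$, linear in $z$, such that
$$
\sum_{i=0}^kH(s_i,y)a_i=-z,\qquad|a_i|\le C\theta^{-k}|z|.\tag{4.2}
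$$

*Step 2: the input.* Let $\theta_j=2^{-j-1}T$ and $\epsilon_j=\epsilon_0^{(4/3)^j}$. For $\epsilon_0$ small enough, all $j\ge0$ satisfy
$$
C\theta_j^{-k}\le\epsilon_j^{-1/12},\qquad\epsilon_j^{3/2}\le\theta_j/(k+1).
$$
Choose $\varepsilon$ so that $|z(0)|\le\epsilon_0$. Stage $j$ occupies $[T-2\theta_j,T-\theta_j]$ and starts with $|z|\le\epsilon_j$. Within it, write $\epsilon=\epsilon_j$ and $\Delta=\epsilon^{3/2}$.

Take $a_i$ from (4.2), for $\theta=\theta_j$ and the value of $z$ at the start of the stage. Then $|a_i|\le\epsilon^{11/12}$. At time $t_i=T-s_i$, if $a_i\ne0$, switch on $\Sigma=r_0\,a_ie_1^T/|a_i|$. Switch it off when $r_0(B_1(t)-B_1(t_i))$ reaches $|a_i|$. At that moment $\int_{t_i}^t\Sigma\,dB=a_i$ exactly.

We declare failure, and set $\Sigma=0$ from then on, in any of three cases:

1. an impulse is not completed within time $\Delta$;
2. $|z|$ reaches $\epsilon^{2/3}$;
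3. the stage ends with $|z|>\epsilon^{4/3}=\epsilon_{j+1}$.

The windows $[t_i,t_i+\Delta]$ lie in the stage and do not overlap.

*Step 3: the probability of failure.* All estimates are conditional on the past at the start of the stage. By the reflection principle, the first case has probability at most $C\epsilon^{11/12}/\sqrt\Delta=C\epsilon^{1/6}$.

The noise is on for a total time of at most $(k+1)\Delta$. So the drift in (4.1) contributes at most $C\Delta$, and the martingale part has second moment at most $C\Delta$. By Doob's inequality, the second case has probability at most $C\Delta/\epsilon^{4/3}=C\epsilon^{1/6}$.

While the $i$th impulse is on, $|H(T-t,y+z)-H(s_i,y)|\le C\epsilon^{2/3}$. Let $Z$ be the sum over $i$ of the integrals of these differences against $\Sigma\,dB$. Then $\mathbb E|Z|^2\le C\epsilon^{4/3}\Delta=C\epsilon^{17/6}$. If neither of the first two cases occurs, (4.1) and (4.2) show that the stage ends with $|z|\le|Z|+C\Delta$. Since $C\Delta\le\epsilon^{4/3}/2$ for small $\epsilon_0$, the third case has probability at most $C\epsilon^{17/6-8/3}=C\epsilon^{1/6}$.

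The total probability of failure is thus at most $C\sum_j\epsilon_j^{1/6}$, which is below $1/2$ for small $\epsilon_0$. After finitely many successful stages we have $|z|\le\delta$. We then set $\Sigma=0$, and $x(T)=y+z$. ∎

*Proof of Theorem 4.2.* Take $T,\varepsilon$ from Lemma 4.3. Given $x_0\in D_R$ and $p\in D_{R+1}$, (H1) provides a control $u$ on some $[0,T']$ whose trajectory $\xi$ from $x_0$ ends within $\varepsilon/4$ of $p$. Use $\Sigma=\eta\,u(t)e_1^T$, with $\eta>0$ so small that $|\Sigma|\le r_0$.

Let $\mathbb Q$ have density $\exp\big(B_1(T')/\eta-T'/(2\eta^2)\big)$ with respect to $\mathbb P$. By Girsanov's theorem,
$$
dx=(f+Gu)\,dt+\eta\,Gu\,d\tilde B_1,
$$
where $\tilde B_1$ is a $\mathbb Q$-Brownian motion. Let $E$ be the event that $x$ stays within $\varepsilon/4$ of $\xi$ on $[0,T']$. The inequalities of Gronwall and Doob give $\mathbb Q(E)\ge1/2$ for some small $\eta$ and all initial points near $x_0$. By the Cauchy–Schwarz inequality, $\mathbb P(E)\ge\frac14e^{-T'/\eta^2}$. On $E$, the point $x(T')$ is within $\varepsilon$ of every point that is within $\varepsilon/2$ of $p$.

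Finitely many of the resulting neighborhoods of $(x_0,p)$ cover $D_R\times D_{R+1}$. So from any point of $D_R$ we can come within $\varepsilon$ of $\Phi_{-T}(y)$, with uniform bounds on the time, the probability and the size of the path. Follow this by the input of Lemma 4.3, which depends measurably on its starting point. ∎

## 5. Sharpness of the converse theorem

In these examples $\mathcal U=\{0\}$ and $\bar r=\infty$. Assumption 2.1 holds with $V=|x|^2$.

**Example 5.1** (Noise controllability cannot be dropped). *There is a smooth scalar system, with $G(0)\ne0$, that is $p$th moment NSS for every $p>0$ and has no NSS-Lyapunov function.*

Choose smooth $f,G$ such that:

- $f(x)=-x$ for $x\le2$, and $f<0$ on $(0,\infty)$;
- $|G|\le1$, $G(0)=1$, and $G=0$ outside $(-1,1)\cup(2,\infty)$;
- $G^2\le-f$ on $[2,\infty)$;
- $f(x)=-e^{-2x}$ and $G(x)=e^{-x}$ for $x\ge3$.

Let $\tau$ be the first time that $x\le2$. After $\tau$ the state stays in $(-\infty,2]$. There $\mathcal L^Sx^{2j}\le-x^{2j}+C_j|S|^{2j}$ for each integer $j\ge1$. Hence
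$$
\mathbb E\,x(t)^{2j}\le\mathbb E\big[x(t)^{2j};\tau>t\big]+x_0^{2j}\,\mathbb E\big[e^{\tau-t};\tau\le t\big]+C_j\|\Sigma\|^{2j}.\tag{5.1}
$$
For $x_0\le2$ this is an NSS estimate.

Let $x_0>2$ and $\Sigma\in\mathcal A_r$. Until $\tau$, the process $e^{2x(t)/r^2}$ is a local supermartingale, so $\mathbb P\{\sup_tx(t)\ge x_0+u\}\le e^{-2u/r^2}$. If $\|\Sigma\|\ge x_0$, this bounds (5.1) by $C(\|\Sigma\|+\|\Sigma\|^2)^{2j}$.

It remains to consider $2<x_0\le R$ and $\|\Sigma\|\le R$. The drift is at most $-c_\rho<0$ on $[2,\rho]$, so $\mathbb E[\tau\wedge\zeta_\rho]\le R/c_\rho$. Together with the tail bound, this shows that $\tau$ is uniformly tight. By the Cauchy–Schwarz inequality, the first two terms of (5.1) are bounded and tend to zero as $t\to\infty$, uniformly in such $x_0$ and $\Sigma$. For $\|\Sigma\|\le x_0$ they are therefore bounded by a $\mathcal{KL}$ function of $(x_0,t)$. This proves $2j$th moment NSS, and Jensen's inequality gives every $p$.

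Suppose $V$ satisfied (3.2). Taking $S=\sqrt2$ gives $V''-V'\le-e^{2x}$ for large $x$, that is, $(e^{-x}V')'\le-e^x$. Then $V'\to-\infty$, which contradicts $V\ge0$.

**Example 5.2** (Deterministic intensities do not suffice). *There is a smooth planar system with $G=I$ that, for some $p>0$, is $p$th moment NSS over deterministic inputs and has no NSS-Lyapunov function.*

Let $\Lambda=10e^6$ and $\delta=1/(12\Lambda)$. Put $I_1=[1,1+\delta]$ and $I_2=[1-\delta,1+2\delta]$. Let $h$ be smooth and supported in $I_2$, with $0\le h\le\Lambda$ and $h=\Lambda$ on $I_1$. For $x=(y,z)$, take
$$
f(y,z)=\big(-y,\ (h(y)-1)z\big).
$$

Let $\Sigma$ be deterministic. Given $\mathcal F_t$, the variable $y(t+s)$ is Gaussian, possibly degenerate, with mean $e^{-s}y(t)$. This mean spends time at most $\log3$ in $[\frac12,\frac32]$. At all other times it is at distance at least $1/4$ from $I_2$. Then, whatever the variance, $I_2$ has probability at most $3\delta$, and the conditional mean of $h$ is at most $1/4$.

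Fix $T$ with $\Lambda\log3-\frac34T\le-1$. The variable $Z=\int_t^{t+T}(h(y)-1)\,ds$ satisfies $\mathbb E[Z\mid\mathcal F_t]\le-1$ and $|Z|\le\Lambda T$. For $p=1/(2\Lambda^2T^2)$, this gives $\mathbb E[e^{pZ}\mid\mathcal F_t]\le1-p/2$. Variation of constants yields
$$
\mathbb E|z(t+T)|^p\le(1-p/2)\,\mathbb E|z(t)|^p+C\|\Sigma\|^p .
$$
Between multiples of $T$ the growth factor is bounded, and $y$ is a stable linear system. This proves the NSS estimate for deterministic inputs.

Now take $\Sigma=\operatorname{diag}(a(y),0)$, where $a>0$ is smooth, $\delta\le a^2\le1$, $a^2=\delta$ on $I_1$, and $a=1$ outside $I_2$. The process $y$ is ergodic, with stationary density proportional to
$$
a(y)^{-2}\exp\Big(-\int_0^y2u\,a(u)^{-2}\,du\Big).
$$
The integral of this function is at most $\sqrt\pi+3<5$ over $\mathbb R$, and at least $e^{-6}$ over $I_1$. So the time average of $h(y)$ converges almost surely to a limit of at least $2$. If $z(0)\ne0$, then $|z(t)|\to\infty$ almost surely. Thus (v) fails for this initial point, and Theorem 3.4 excludes an NSS-Lyapunov function.

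**Example 5.3** (Convex gains cannot be achieved). *With $Q(x)=(1+x^2)^{3/4}$, the scalar system $dx=-x\,Q(x)^{-1}dt+\Sigma\,dB$ is noise controllable and $p$th moment NSS for every $p>0$. It has no strong NSS-Lyapunov function.*

For an integer $j\ge3$, let $U(x,s)=x^{2j}(Q+s)^{-2}$. Using $0\le xQ'\le\frac32Q$ and $|x^2Q''|\le CQ$, we find
$$
\mathcal L^SU-\partial_sU\le\frac{(5-2j)\,x^{2j}/Q+C_jS^2x^{2j-2}}{(Q+s)^2}\le\frac{\gamma_j(|S|)}{(1+s)^2},
$$
where $\gamma_j(r)=\sup_x\big(C_jr^2x^{2j-2}-x^{2j}/Q\big)$ is finite and tends to $0$ as $r\to0$. Itô's formula for $u\mapsto U(x(u),t-u)$ gives
$$
\mathbb E\,U(x(t),0)\le x_0^{2j}(1+t)^{-2}+\gamma_j(\|\Sigma\|).
$$
Since $3U(x,0)\ge\min(|x|^{2j},|x|^{2j-3})$, Jensen's inequality gives $p$th moment NSS for $p\le2j-3$.

A convex $\alpha\in\mathcal K_\infty$ grows at least linearly. A strong function would therefore satisfy $V''+2fV'\le-cV$ for large $x$ and some $c>0$, by taking $S=1$. Since $f\to0$, the function $\xi=V'/V$ would satisfy $\xi'\le-(c+\xi^2)/2$ on a half-line. This is impossible, because $\xi$ would reach $-\infty$ at a finite point.

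Thus the sufficient conditions of [16] are not necessary. In particular, the exponential dissipativity available for every ISS system [20] has no analogue for NSS.

## 6. Conclusions

For noise-controllable systems, NSS implies the existence of a smooth NSS-Lyapunov function. The existence of such a function is equivalent to asymptotic stability without noise together with boundedness in probability on average. Without controllability the converse fails, and the integral and excursion conditions of Theorem 3.4 describe exactly when a Lyapunov function exists. We leave open the extension to unbounded target sets, and whether (H2) can be weakened to Hörmander's condition.

## Appendix

The proof below combines a localization with the shaking argument of Krylov [12]; see also [4].

**Lemma A.1** (Smooth supersolutions). *Let $r$ be a level, $\lambda,\tilde R,M>0$ and $k\ge0$. Let $\ell\ge0$ be bounded and continuous, and let $v$ be given by (3.3). Then there is a smooth $w\ge0$ satisfying (3.4).*

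*Proof.* Let $\rho>\tilde R$, and let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi=1$ on $D_\rho$. Set
$$
\tilde f=\chi^2f,\qquad\tilde G=\chi G,\qquad c(x,S)=\chi^2\,(\ell-k|S|^2)+(1-\chi^2)\lambda M .
$$
Then $\tilde f$ and $\tilde G$ are bounded and Lipschitz. For $|S|\le r$, the reward $c$ is uniformly continuous and is bounded by $c_0=\sup\ell+kr^2+\lambda M$.

Let $\tilde v$ be the discounted value for $(\tilde f,\tilde G,c)$. The modified and original solutions and rewards agree until $\zeta_\rho$, so
$$
\tilde v\le v+\frac{2c_0}{\lambda}\sup_{\Sigma\in\mathcal A_r}\mathbb E\,e^{-\lambda\zeta_\rho}.
$$
By Assumption 2.1, we can fix $\rho$ so that $\tilde v\le v+\frac12$ on $D_{\tilde R}$.

For $\delta>0$, introduce a second progressively measurable input $a$ with $|a|\le\delta$. Let $v_\delta$ be the supremum, over $a$ and $\Sigma\in\mathcal A_r$, of
$$
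\mathbb E\int_0^\infty e^{-\lambda t}c(x+a,\Sigma)\,dt,\qquad\text{where}\quad dx=\tilde f(x+a)\,dt+\tilde G(x+a)\Sigma\,dB .
$$
The function $v_\delta$ is bounded, and it is nonnegative because $c(\cdot,0)\ge0$.

By Gronwall's inequality, moving the initial point by $\delta'$ changes $x(t)$ by at most $Ce^{Ct}\delta'$ in $L^2$. Replacing $a$ by $0$ changes it by at most $Ce^{Ct}\delta$. The reward is bounded, uniformly continuous and discounted, so two facts follow. First, the payoff is uniformly continuous in the initial point, uniformly over the inputs. Second, we can fix $\delta$ so that $v_\delta(x-a)\le\tilde v(x)+\frac12$ for all $x$ and all $|a|\le\delta$.

Use constant inputs $(S,a)$ on $[0,t]$, followed by nearly optimal inputs. By the first fact, the latter can be chosen on a countable partition of the state space. This gives the dynamic programming inequality
$$
v_\delta(x-a)\ge\mathbb E\Big[\int_0^te^{-\lambda s}c(y(s),S)\,ds+e^{-\lambda t}v_\delta(y(t)-a)\Big],
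$$
where $dy=\tilde f(y)\,dt+\tilde G(y)S\,dB$ and $y(0)=x$. The process $y$ does not depend on $a$.

Integrate in $a$ against a smooth probability density supported in $D_\delta$. The convolution $w$ of $v_\delta$ with this density is smooth and nonnegative, has bounded derivatives, and satisfies $w\le v+1$ on $D_{\tilde R}$. Moreover,
$$
w(x)\ge\mathbb E\Big[\int_0^te^{-\lambda s}c(y(s),S)\,ds+e^{-\lambda t}w(y(t))\Big].
$$
Applying Itô's formula, dividing by $t$ and letting $t\downarrow0$ gives $\chi^2\mathcal L^Sw+c\le\lambda w$. Equivalently,
$$
\chi^2\big(\mathcal L^Sw+\ell-k|S|^2-\lambda w\big)\le(1-\chi^2)\,\lambda\,(w-M).
$$
Where $\chi=0$, this says that $w\ge M$. On $D_{\tilde R}\cup\{w<M\}$ we therefore have $\chi>0$, and there the right-hand side is nonpositive. This proves (3.4). ∎

## References

[1] A. Arapostathis and V. S. Borkar, Uniform recurrence properties of controlled diffusions and applications to optimal control, *SIAM J. Control Optim.* 48 (2010), 4181–4223.

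[2] A. Arapostathis, V. S. Borkar, and M. K. Ghosh, *Ergodic Control of Diffusion Processes*, Cambridge University Press, 2012.

[3] M. Arisawa and P.-L. Lions, On ergodic stochastic control, *Comm. Partial Differential Equations* 23 (1998), 2187–2217.

[4] G. Barles and E. R. Jakobsen, On the convergence rate of approximation schemes for Hamilton–Jacobi–Bellman equations, *M2AN Math. Model. Numer. Anal.* 36 (2002), 33–54.

[5] G. Ben Arous, M. Cranston, and W. S. Kendall, Coupling constructions for hypoelliptic diffusions: two examples, *Proc. Sympos. Pure Math.* 57 (1995), 193–212.

[6] J. Claisse, D. Talay, and X. Tan, A pseudo-Markov property for controlled diffusion processes, *SIAM J. Control Optim.* 54 (2016), 1017–1029.

[7] L. Cui, Z.-P. Jiang, and E. D. Sontag, Small-covariance noise-to-state stability of stochastic systems and its applications to stochastic gradient dynamics, arXiv:2509.24277, 2025.

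[8] H. Deng, M. Krstić, and R. J. Williams, Stabilization of stochastic nonlinear systems driven by noise of unknown covariance, *IEEE Trans. Automat. Control* 46 (2001), 1237–1253.

[9] R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed., Springer, 2012.

[10] A. B. Kordabad, R. Majumdar, and S. Soudjani, Almost sure reachability in continuous-time stochastic systems, arXiv:2605.03595, 2026.

[11] M. Krstić and H. Deng, *Stabilization of Nonlinear Uncertain Systems*, Springer, 1998.

[12] N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, *Probab. Theory Related Fields* 117 (2000), 1–16.

[13] Y. Lin, E. D. Sontag, and Y. Wang, A smooth converse Lyapunov theorem for robust stability, *SIAM J. Control Optim.* 34 (1996), 124–160.

[14] T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, *Ann. Probab.* 14 (1986), 860–872.

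[15] S.-J. Liu, J.-F. Zhang, and Z.-P. Jiang, A notion of stochastic input-to-state stability and its application to stability of cascaded stochastic nonlinear systems, *Acta Math. Appl. Sin. Engl. Ser.* 24 (2008), 141–156.

[16] D. Mateos-Núñez and J. Cortés, $p$th moment noise-to-state stability of stochastic differential equations with persistent noise, *SIAM J. Control Optim.* 52 (2014), 2399–2421; revised version arXiv:1501.05008.

[17] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.

[18] R. H. Moldenhauer, D. Nešić, M. Granzotto, R. Postoyan, and A. R. Teel, On robustness, input-to-state stability and backstepping for stochastic differential equations, arXiv:2607.09127, 2026.

[19] G. Pascual and S. Martínez, Input-to-state stability of gradient flows in distributional space, arXiv:2603.28910, 2026.

[20] L. Praly and Y. Wang, Stabilization in spite of matched unmodeled dynamics and an equivalent definition of input-to-state stability, *Math. Control Signals Systems* 9 (1996), 1–33.

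[21] R. Richberg, Stetige streng pseudokonvexe Funktionen, *Math. Ann.* 175 (1968), 257–286.

[22] E. D. Sontag, Comments on integral variants of ISS, *Systems Control Lett.* 34 (1998), 93–100.

[23] E. D. Sontag and Y. Wang, On characterizations of the input-to-state stability property, *Systems Control Lett.* 24 (1995), 351–359.

[24] A. R. Teel, J. P. Hespanha, and A. Subbaraman, Equivalent characterizations of input-to-state stability for stochastic discrete-time systems, *IEEE Trans. Automat. Control* 59 (2014), 516–522.

[25] A. R. Teel and L. Praly, A smooth Lyapunov function from a class-$\mathcal{KL}$ estimate involving two positive semidefinite functions, *ESAIM Control Optim. Calc. Var.* 5 (2000), 313–367.
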